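\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bolde}{\mathbf{e}}
\newcommand{\boldg}{\mathbf{g}}
\newcommand{\boldu}{\mathbf{u}}
\newcommand{\boldw}{\mathbf{w}}
\newcommand{\boldx}{\mathbf{x}}
\newcommand{\1}{\mathbf{1}}

\begin{document}

\title{Sharp Bounds for Universal Storage in\\Quantized Linear Computations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A real data vector is to be stored with redundancy ratio $\alpha$, so that every linear combination with coefficients in a finite set $\cA$ can be retrieved from a small fraction of the servers. Ramkumar, Raviv, and Tamo gave a universal protocol, whose storage does not depend on $\cA$. Its access is that of a two-valued protocol multiplied by the coefficient complexity of $\cA$, which equals $|\cA|-1$ for almost all sets. We replace this factor by $O(\log|\cA|)$, and then determine the optimal constants. Let $\Lambda=\log|\cA|/\log(\alpha|\cA|)$. As $\alpha\to\infty$, a single storage scheme has access ratio at most $(3/2+o(1))\Lambda$ for every finite set, and $(1+o(1))\Lambda$ for every arithmetic progression, uniformly in the size of the set. Neither constant can be reduced, even if the storage is designed for $\cA$. The optimality of $3/2$ comes from a new lower bound in terms of the coefficient complexity, a type of bound that the same authors asked for. For large geometric progressions with rational ratio, and for almost all large sets, we also find the limiting optimal access ratio on infinitely many intervals of redundancy exponents.
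\end{abstract}

\section{Introduction}
Suppose that $\boldx\in\bR^k$ is linearly encoded and stored on $n$ servers, one real number per server. Later, a user receives a vector $\boldw$ with entries in a finite set $\cA\subset\bR$, and wishes to compute $\boldw\boldx^\intercal$ by contacting at most $\ell$ servers. This models, for instance, inference with a quantized machine learning model over distributed data. The goal is to make both the redundancy ratio $\alpha=n/k$ and the access ratio $\beta=\ell/k$ small. Since the quantization may be chosen long after the data is stored, one would like the storage to be \emph{universal}, that is, independent of $\cA$.

Ramkumar, Raviv, and Tamo~\cite{RRT} obtained universal storage from two-valued protocols. They defined the complexity $C(\cA)$ as the least number of two-element sets whose sumset contains $\cA$. They proved that if $(\alpha,\beta)$ is achievable for $\{\pm1\}$, then $(\alpha,C(\cA)\beta)$ is achievable for every $\cA$ with the same storage~\cite[Thm.~4]{RRT}. For a set of size $q$ the complexity lies between $\log q$ and $q-1$, and it is $q-1$ for almost all sets. For those sets the theorem needs redundancy exponential in $q$ to reach access ratio $1/2$. The lower bound in~\cite{RRT}, on the other hand, depends only on $q$ and allows redundancy linear in $q$.

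This paper closes the exponential gap. It turns out that the additive structure of $\cA$ does affect the optimal access, but at high redundancy only by a bounded factor, whose largest value is $3/2$.

\subsection*{Our Contributions}
Throughout, logarithms are to base two, $H$ is the binary entropy function, and
\[
\Lambda(\alpha,q)\triangleq\frac{\log q}{\log(\alpha q)}.
\]
\begin{itemize}[leftmargin=*]
\item We give an explicit universal protocol in which the factor $C(\cA)$ is replaced by $9\log q$, where $q=|\cA|$, at every redundancy ratio. As $\alpha\to\infty$, the factor can be taken below $(1+o(1))\log(eq)$ (Theorem~\ref{thm:explicit} and Corollary~\ref{cor:log}).

\item Our main result, Theorem~\ref{thm:main}, gives the sharp constants. As $\alpha\to\infty$, one storage scheme has access ratio at most $(3/2+o(1))\Lambda(\alpha,q)$ for all sets of all sizes $q$, and $(1+o(1))\Lambda(\alpha,q)$ for all arithmetic progressions. Both constants are optimal, even among schemes that know $\cA$ in advance.

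\item We prove that every protocol with access ratio $\beta<1$ satisfies
\[
\alpha^\beta\ge c\,(1-\beta)^{5/2}\sqrt{C(\cA)}
\]
for an absolute constant $c>0$ (Theorem~\ref{thm:complexity}). Whether a lower bound can depend on $C(\cA)$ was asked in the concluding section of~\cite{RRT}. A stronger bound holds for almost all sets and for geometric progressions with rational ratio (Theorem~\ref{thm:separated}).

\item For large $q$ and $\alpha\approx q^a$, these results determine the limiting optimal access ratio in many cases (Corollary~\ref{cor:limits}). For arithmetic progressions it is $1/(1+a)$ for every $a\ge0$. For almost all sets it is $1/t$ whenever $t-1\le a\le t^2/(t+1)$ for an integer $t\ge1$. In particular, such sets admit essentially no saving in access until the redundancy reaches about $\sqrt q$.
\end{itemize}

\subsection*{Organization of the Paper}
Section~\ref{sec:prelim} contains the model, the tools we use, and related work. The explicit universal protocol is given in Section~\ref{sec:explicit}. Section~\ref{sec:large} constructs protocols that do better when the coefficient set is large, and Section~\ref{sec:lower} proves the lower bounds. These are combined in Section~\ref{sec:main}, and Section~\ref{sec:discussion} describes what remains open.

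\section{Preliminaries}\label{sec:prelim}
Vectors are rows, and $[k]=\{1,\dots,k\}$. We write $\1$ for the all-ones vector, $\1_S$ for the indicator vector of $S$, and $\bolde_i$ for a unit vector. For $I\subseteq J$ we identify $\bR^I$ with the space of vectors in $\bR^J$ supported on $I$. Coefficient sets are finite and have at least two elements.

\subsection{Problem statement}
Each server holds $\boldg\boldx^\intercal$ for some $\boldg\in\bR^k$, and we say that $\boldg$ is \emph{stored}. A set of servers determines $\boldw\boldx^\intercal$ for all $\boldx$ if and only if $\boldw$ lies in the span of their vectors. Indeed, otherwise some $\boldx$ is orthogonal to all of these vectors but not to $\boldw$. An \emph{$\cA$-protocol} with parameters $(k,n,\ell)$ is therefore a list of $n$ vectors in $\bR^k$ such that each $\boldw\in\cA^k$ is a linear combination of at most $\ell$ of them. The following notions are from~\cite{RRT}.

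\begin{definition}
A pair $(\alpha,\beta)$ is \emph{$\cA$-feasible} if there are $\cA$-protocols with parameters $(k_i,n_i,\ell_i)$ such that $k_i\to\infty$, $n_i/k_i\to\alpha$, and $\ell_i/k_i\to\beta$. The \emph{complexity} $C(\cA)$ is the least $\theta$ such that $\cA\subseteq\{a_1,b_1\}+\dots+\{a_\theta,b_\theta\}$ for some reals $a_i,b_i$.
\end{definition}

A feasible pair has $\alpha\ge1$, and it stays feasible if either coordinate is increased. We let $\beta_\cA(\alpha)$ be the infimum of all $\beta$ for which $(\alpha,\beta)$ is $\cA$-feasible.

A \emph{storage scheme} specifies a list of stored vectors for every sufficiently large $k$. Its redundancy ratio is $\limsup n/k$. Its access ratio for $\cA$ is $\limsup\ell/k$, where $\ell$ is the least number for which the list is an $\cA$-protocol. The scheme is \emph{systematic} if all unit vectors are stored. Finitely many schemes can be stored side by side. Their redundancy ratios then add, and each $\cA$ may use whichever scheme suits it best.

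The counting bound of~\cite[Thm.~6]{RRT} states that $\binom n\ell q^\ell\ge q^k$, where $q=|\cA|$. As $\binom n\ell\le(en/\ell)^\ell$, every $\cA$-feasible pair with $\beta\le1$ satisfies $\beta>0$ and
\begin{equation}\label{eq:counting}
\beta\log(e\alpha q/\beta)\ge\log q.
\end{equation}

\subsection{Combinatorial tools}
We use four classical results.

\emph{Janson's inequality}~\cite[Thm.~2.14]{JLR}. Let $R$ be a random subset of a finite set whose elements are chosen independently, and let $(S_\varphi)$ be a finite family of nonempty subsets. Put $\mu=\sum_\varphi\Pr(S_\varphi\subseteq R)$ and $\Delta=\sum\Pr(S_\varphi\cup S_\psi\subseteq R)$, where the second sum is over ordered pairs with $S_\varphi\cap S_\psi\neq\varnothing$, including $\varphi=\psi$. Then the probability that $R$ contains no $S_\varphi$ is at most $\exp(-\mu^2/2\Delta)$.

\emph{Varnavides' theorem}~\cite{Varnavides}. For every $\delta>0$ there is $\kappa>0$ such that, for every $N$ and every $X\subseteq[N]$ with $|X|\ge\delta N$, at least $\kappa N^2$ ordered pairs $(x,y)\in X^2$ satisfy $(x+y)/2\in X$. Pairs with $x=y$ are counted.

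\emph{Matroid partition}~\cite{Edmonds}. If vectors $(\boldu_i)_{i\in J}$ satisfy $|I|\le D\cdot\operatorname{rank}(\boldu_i)_{i\in I}$ for all $I\subseteq J$, where $D$ is a positive integer, then they can be split into $D$ linearly independent families, some possibly empty.

\emph{Rudin's inequality}~\cite{Rudin}, \cite[Sec.~4.5]{TaoVu}. A finite set $\cD\subset\bR$ is \emph{dissociated} if its subset sums are distinct. Let $E_h(\cD)$ be the number of solutions of $d_1+\dots+d_h=d_{h+1}+\dots+d_{2h}$ in $\cD$. There is an absolute constant $K_0$ such that $E_h(\cD)\le(K_0h|\cD|)^h$ for all dissociated $\cD$ and all $h\ge1$.

\subsection{Related work}
Covering codes were applied to $\{0,1\}$ coefficients by Ho, Bruck, and Agrawal~\cite{HBA}, and their schemes were improved in~\cite{RRT}. Li and Wootters~\cite{LW} strengthened the lower bound for two-valued computations and studied approximate recovery. For larger sets, \cite{RRT} also considers retrieving several two-valued combinations jointly. The follow-up paper~\cite{RRT24} uses non-binary covering codes and replaces $C(\cA)$ by a variant based on arithmetic progressions, again with worst-case bound $q-1$. It also gives storage that depends on $\cA$. Storing all of $\cA^t$ on blocks of length $t$, for example, gives access ratio $1/t$ with redundancy of order $q^t$ for fixed $t$. Proposition~\ref{prop:general} below needs only $O(q^{t-1}\log q)$ for access ratio $1/t+\varepsilon$, and does not need to know $\cA$.

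Several of our ingredients have older sources. Savings for linear forms with few distinct coefficients go back at least to Savage~\cite{Savage}. Tables of sparse subset sums appear in~\cite{BVW,deWolf}, and the parsing in Section~\ref{sec:explicit} is in the spirit of Tunstall coding~\cite{Tunstall}. Lemma~\ref{lem:halasz} is a Hal\'asz-type inequality~\cite{Halasz}, proved by the method of partitioning into independent sets that is used in~\cite{FJZ}. Lemma~\ref{lem:tropical} is a crude count of the cells of a tropical linear space~\cite{Speyer,Rincon}, and it uses a degree-vector argument of the kind found in~\cite{Postnikov}. We prove both lemmas in the form that we need.

\section{A Universal Protocol with Logarithmic Access}\label{sec:explicit}
A vector $\boldw\in\cA^k$ partitions $[k]$ into at most $q=|\cA|$ \emph{classes}, on each of which it is constant. The indicator vectors of the classes are sparse on average, and are therefore much cheaper to retrieve than arbitrary two-valued vectors.

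\begin{theorem}\label{thm:explicit}
For every real $M\ge2$ there is an explicit systematic storage scheme with redundancy ratio at most $1+M\log M$ whose access ratio, for every $q\ge2$ and every set $\cA$ of size $q$, is at most
\[
\frac{(q-1)H(1/q)}{\log M}\le\frac{\min\{\log(eq),\ \frac32\log q\}}{\log M}.
\]
\end{theorem}

\begin{proof}
Store $\1$, and store $\1_T$ for every set $T=\{i_0<\dots<i_j\}\subseteq[k]$ such that
\begin{equation}\label{eq:stored}
0\le j\le\log M\qquad\text{and}\qquad\binom{i_j-i_0}{j}\le M.
\end{equation}
All singletons are included. Fix $i_0$ and $j\ge1$, and let $L$ be the largest integer with $\binom Lj\le M$. Then $T\setminus\{i_0\}$ is a $j$-subset of $\{i_0+1,\dots,i_0+L\}$, so there are at most $M$ choices for $T$. Hence $n\le k(1+M\log M)+1$.

Let $S\subseteq[k]$. Give weight $\log q$ to each position in $S$ and weight $\log\frac q{q-1}$ to each other position, and let $W(S)$ be the total weight. Suppose that $i_0<\dots<i_j$ are consecutive elements of $S$, and put $L=i_j-i_0$. The weight of the interval $(i_0,i_j]$ is
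\[
-\log\bigl(q^{-j}(1-1/q)^{L-j}\bigr).
\]
This is at least $j$. It is also at least $\log\binom Lj$, because a binomial probability is at most one. So if the weight is at most $\log M$, then $\{i_0,\dots,i_j\}$ satisfies~\eqref{eq:stored}.

Split $S$ from left to right into runs of consecutive elements, each as long as possible subject to this weight condition. The half-open intervals between the first elements of successive runs are disjoint, and each has weight greater than $\log M$. Thus $\1_S$ is a sum of at most $1+W(S)/\log M$ stored vectors.

Now let $\boldw\in\cA^k$, let $S_a=\{i: w_i=a\}$, and let $a^*$ be a most frequent value. Then
\[
\boldw=a^*\1+\sum_{a\ne a^*}(a-a^*)\1_{S_a}.
\]
The $q-1$ sets in this sum have total size at most $(1-1/q)k$, and therefore
\[
\sum_{a\neq a^*}W(S_a)\le(q-1)k\log\frac q{q-1}+\Bigl(1-\frac1q\Bigr)k\log(q-1)=k(q-1)H(1/q).
\]
It follows that $\ell\le q+k(q-1)H(1/q)/\log M$. Finally,
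\[
(q-1)H(1/q)=\Bigl(1-\frac1q\Bigr)\Bigl(\log q+(q-1)\log\frac q{q-1}\Bigr)\le\Bigl(1-\frac1q\Bigr)\log(eq).
\]
The inequality $\ln q\ge2(q-1)/(q+1)$ gives $(1-1/q)\log e\le\frac{q+1}{2q}\log q$, so the last expression is at most $\frac32\log q$.
\end{proof}

The next corollary can be compared directly with~\cite[Thm.~4]{RRT}. It keeps the redundancy of a given two-valued protocol, but it does not keep its encoding.

\begin{corollary}\label{cor:log}
If $(\alpha,\beta)$ is $\{\pm1\}$-feasible, then one storage scheme with redundancy ratio at most $\alpha$ has access ratio at most $9\beta\log|\cA|$ for every $\cA$.
\end{corollary}

\begin{proof}
If $\beta\ge1/9$, store the unit vectors. Otherwise put $x=1/\beta>9$. By~\eqref{eq:counting} we have $\log\alpha\ge x-\log(2ex)\ge x/3$, so $\alpha\ge8$. Apply Theorem~\ref{thm:explicit} with $M=\sqrt\alpha$. The redundancy ratio is at most $1+M\log M\le M^2$, and the access ratio is at most $3\log|\cA|/\log\alpha\le9\beta\log|\cA|$.
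\end{proof}

For large $\alpha$ one may take $M=\alpha/(2\log\alpha)$ instead. Since~\eqref{eq:counting} gives $\beta\ge(1-o(1))/\log\alpha$, the factor $9\log q$ then becomes $(1+o(1))(q-1)H(1/q)$.

\begin{example}
For almost all sets of size $16$ and $256$, the factor $C(\cA)$ is $15$ and $255$, respectively. The factor $(q-1)H(1/q)$ is about $5.06$ and $9.40$.
\end{example}

\section{Protocols for Large Coefficient Sets}\label{sec:large}
Theorem~\ref{thm:explicit} gives access ratio about $\log q/\log\alpha$, which is far from $\Lambda(\alpha,q)$ when $q$ is comparable to $\alpha$ or larger. In this section we store randomly placed sparse vectors, and we choose overlapping ones so that their unwanted entries cancel.

\begin{example}\label{ex:path}
The span of $\bolde_1-\bolde_2$, $\bolde_2+\bolde_3$, and $\bolde_3-\bolde_4$ contains $\bolde_1+\bolde_3$ and $\bolde_2+\bolde_4$. If $w_1=w_3$ and $w_2=w_4$, then three accesses serve four coordinates. With redundancy $\alpha$, one expects about $\alpha^3$ such paths through each coordinate, and a $q^{-2}$ fraction of them to be usable. This suggests that $\alpha\approx q^{2/3}$ suffices for access ratio $3/4$. The lemma below makes such calculations rigorous for all $\boldw$ simultaneously.
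\end{example}

\subsection{Chains}
\begin{definition}
A \emph{chain} on a finite set $Z$ consists of sets $f_1,\dots,f_m$ of size at least two with union $Z$, and vectors $\boldg_i\in\bR^Z$ supported on $f_i$. We require that $|f_i\cap f_{i+1}|=1$, and that $f_i\cap f_j=\varnothing$ for $|i-j|\ge2$. For $E\subseteq[m]$ put $Z_E=\bigcup_{i\in E}f_i$. A \emph{segment} is a nonempty set of consecutive indices in $[m]$.

A nonempty set $\cP$ of maps $Z\to[q]$, called \emph{patterns}, is \emph{$(b,K)$-balanced} if, for every segment $E$, each map $Z_E\to[q]$ is the restriction of at most $Kq^{b|E|-|Z_E|}|\cP|$ patterns.
\end{definition}

For an injection $\varphi:Z\to[k]$, let $\varphi(\boldg_i)\in\bR^k$ be the vector obtained by moving entry $z$ of $\boldg_i$ to position $\varphi(z)$, with zeros elsewhere. It depends only on the restriction of $\varphi$ to $f_i$.

\begin{lemma}\label{lem:chain}
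Fix a chain, $b>0$, $K\ge1$, and $0<\varepsilon\le1$. There is a constant $K'$ such that, for every $q\ge2$ and all sufficiently large $k$, some set $\cG\subset\bR^k$ of at most $K'kq^b\log q$ vectors has the following property.

Let $U_1,\dots,U_q\subseteq[k]$ be disjoint, and let $\cP$ be $(b,K)$-balanced. Suppose that $|U_c|\ge\varepsilon k/q$ for every value $c$ taken by a pattern in $\cP$. Then there are $\pi\in\cP$ and an injection $\varphi:Z\to[k]$ such that $\varphi(z)\in U_{\pi(z)}$ for all $z\in Z$, and $\varphi(\boldg_i)\in\cG$ for all $i\in[m]$.
\end{lemma}

\begin{proof}
Put $v=|Z|$ and $D=K_2q^b\log q$, where $K_2\ge1$ is chosen below. For each $i$, select each injection $f_i\to[k]$ independently with probability $p_i=Dk^{1-|f_i|}$, and put the corresponding copy of $\boldg_i$ in $\cG$. With probability at least $1/2$ we have $|\cG|\le2mDk$.

Fix $U_1,\dots,U_q$ and $\cP$, and shrink each $U_c$ used by a pattern to size $s=\lceil\varepsilon k/q\rceil$. Let $\Phi$ be the set of injections $\varphi$ for which some $\pi\in\cP$ satisfies $\varphi(z)\in U_{\pi(z)}$ for all $z$. Since $\varphi$ determines $\pi$, we have $|\Phi|\ge|\cP|s^v/2$ for large $k$. Apply Janson's inequality to the events that all $m$ restrictions of $\varphi\in\Phi$ are selected.

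For nonempty $E\subseteq[m]$, let $\rho_E$ be the largest fraction of $\Phi$ with a common restriction to $Z_E$, and let $p_E=\prod_{i\in E}p_i$. Grouping pairs $(\varphi,\psi)$ by the set of indices $i$ for which they agree on $f_i$ gives
\[
\frac{\Delta}{\mu^2}\le\sum_{E\ne\varnothing}\frac{\rho_E}{p_E}.
\]
If $E$ consists of $j$ maximal segments, then $p_E=D^{|E|}k^{j-|Z_E|}$. We always have $\rho_E\le2s^{-|Z_E|}$, so a term with $j\ge2$ is at most $2(q/\varepsilon)^vk^{-2}$. If $j=1$, balance gives $\rho_E\le2Kq^{b|E|-|Z_E|}s^{-|Z_E|}$, and so
\[
\frac{\rho_E}{p_E}\le\frac{2K}{\varepsilon^vk}\Bigl(\frac{q^b}{D}\Bigr)^{|E|}\le\frac{2K}{\varepsilon^vK_2k\log q}.
\]
Thus, for large $k$, we have $\Delta/\mu^2\le K_1/(K_2k\log q)$, where $K_1$ depends only on the chain, $K$, and $\varepsilon$. With $K_2=\max\{1,4K_1\}$, the probability that no $\varphi\in\Phi$ has all its restrictions selected is at most $q^{-2k}$.

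There are at most $(q+1)^k2^{q^v}$ choices of $U_1,\dots,U_q$ and $\cP$. Since $q+1<q^2$, the probability that some choice fails tends to zero as $k\to\infty$.
\end{proof}

\subsection{Arbitrary coefficient sets}
\begin{proposition}\label{prop:general}
Let $(b,\beta)$ be one of the pairs
\[
\Bigl(t-1,\ \frac1t\Bigr),\quad t=2,3,\dots,\qquad\text{or}\qquad\Bigl(\frac r{2r-1},\ \frac{2r-1}{2r}\Bigr),\quad r=1,2,\dots
\]
For every $\varepsilon>0$ and $q\ge2$ there is a systematic storage scheme with redundancy ratio $O_{b,\varepsilon}(q^b\log q)$ and access ratio at most $\beta+\varepsilon$ for every set $\cA$ with $|\cA|\le q$.
\end{proposition}

\begin{proof}
We first find a chain with $m/|Z|=\beta$, and a partition of $Z$ into parts, with two properties:
\begin{enumerate}[label=(\roman*)]
\item the indicator vector of each part lies in the span of $\boldg_1,\dots,\boldg_m$;
\item for each segment $E$, the set $Z_E$ meets at least $|Z_E|-b|E|$ parts.
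\end{enumerate}
For the first family take $m=1$, $Z=f_1=[t]$, $\boldg_1=\1$, and a single part.

For the second family take $Z=[2r]$, $m=2r-1$, and $f_i=\{i,i+1\}$. Let $\boldg_r=\bolde_r+\bolde_{r+1}$, and let $\boldg_i=\bolde_i-\bolde_{i+1}$ for $i\ne r$. The parts are $\{i,i+r\}$ for $i\in[r]$. Property (i) holds because
\[
\bolde_i+\bolde_{i+r}=(\boldg_i+\dots+\boldg_r)-(\boldg_{r+1}+\dots+\boldg_{r+i-1}).
\]
For a segment $E$, the interval $Z_E$ has $|E|+1$ points and contains $\max\{0,|E|+1-r\}$ whole parts. This number is at most $|E|r/(2r-1)$, since $|E|\le2r-1$. Hence (ii) holds.

Let $\cP$ consist of all maps $Z\to[q]$ that are constant on each part. By (ii), it is $(b,1)$-balanced. We may assume $\varepsilon\le1$. Store the unit vectors and the set $\cG$ of Lemma~\ref{lem:chain}, with $\varepsilon/3$ in place of $\varepsilon$.

Let $\boldw\in\cA^k$, and let $U$ be the set of coordinates not yet served, initially $[k]$. Suppose that $|U|\ge\varepsilon k$. Cut the intersection of each class of $\boldw$ with $U$ into pieces of size $\lfloor\varepsilon k/2q\rfloor$. The remainders contain at most $\varepsilon k/2$ coordinates in total, so there are at least $q$ pieces. Take $q$ of them as $U_1,\dots,U_q$; each has size at least $\varepsilon k/3q$ for large $k$.

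The lemma gives an injection $\varphi:Z\to U$ such that $\boldw$ is constant on the image of each part. By (i), the vector that agrees with $\boldw$ on $\varphi(Z)$ and is zero elsewhere is a combination of $m$ stored vectors. Remove $\varphi(Z)$ from $U$ and repeat. Once $|U|<\varepsilon k$, serve the remaining coordinates by unit vectors. In total at most $mk/|Z|+\varepsilon k$ servers are accessed.
\end{proof}

\subsection{Arithmetic progressions}
The chains above use only equalities between coefficients. In an arithmetic progression we can also use midpoints, and every exponent $b$ becomes available.

\begin{proposition}\label{prop:AP}
For every $b>0$, $\varepsilon>0$, and $q\ge2$ there is a systematic storage scheme with redundancy ratio $O_{b,\varepsilon}(q^b\log q)$ and access ratio at most $\frac1{1+b}+\varepsilon$ for every arithmetic progression with at most $q$ elements.
\end{proposition}

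\begin{proof}
We may assume $\varepsilon\le1$, and it suffices to prove the bound with $2\varepsilon$ in place of $\varepsilon$. After storing $\1$, we may also assume that $\cA=\{0,\dots,q-1\}$. Put $N=2q$.

\emph{Offsets.} Fix $\boldw\in\cA^k$, and choose $\boldu\in[q]^k$ uniformly at random. The entries of $\boldw+\boldu$ lie in $[N]$, and each value occurs at most $k/q$ times in expectation. By Hoeffding's inequality, the probability that some value occurs more than $2k/q$ times is at most $N\exp(-2k/q^2)$, which is at most $\exp(-k/q^2)$ for large $k$. The probability that this happens for each of $q^3$ independent offsets is at most $e^{-qk}<q^{-k}$. So there are $q^3$ offsets such that, for every $\boldw$, one of them makes each value occur at most $2k/q$ times in $\boldw'=\boldw+\boldu$. We store these offsets, which does not affect the redundancy ratio. It remains to retrieve $\boldw'$.

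\emph{The chain.} Fix an integer $m\ge\max\{2/\varepsilon,1/b\}$. Let $Z$ consist of points $z_0,\dots,z_m$ and disjoint sets $Y_1,\dots,Y_m$ of further points, with $|Y_i|=\lfloor ib\rfloor-\lfloor(i-1)b\rfloor$. Then $|Z|\ge m(1+b)$, and some $Y_i$ is nonempty. Put
\[
f_i=\{z_{i-1},z_i\}\cup Y_i,\qquad\boldg_i=\tfrac12(\bolde_{z_{i-1}}+\bolde_{z_i})+\1_{Y_i}.
\]
With a sequence $(c_0,\dots,c_{m+1})$ associate the vector
\begin{equation}\label{eq:pattern}
\pi=\tfrac{c_0}2\bolde_{z_0}+\sum_{i=1}^mc_i\boldg_i+\tfrac{c_{m+1}}2\bolde_{z_m}.
\end{equation}
It equals $c_i$ on $Y_i$ and $(c_i+c_{i+1})/2$ at $z_i$, so it determines the sequence.

\emph{The patterns.} Let $U\subseteq[k]$ have size at least $\varepsilon k$. For $c\in[N]$ put $U_c=\{i\in U:w'_i=c\}$, and let $X=\{c:|U_c|\ge\varepsilon k/2N\}$. The sets $U_c$ with $c\in X$ cover at least $\varepsilon k/2$ coordinates, and each has size at most $4k/N$. Hence $|X|\ge\varepsilon N/8$.

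Join $x,y\in X$ if $(x+y)/2\in X$, allowing loops. By Varnavides' theorem, at least $\kappa N^2$ ordered pairs are joined, where $\kappa=\kappa(\varepsilon)\in(0,1]$. Repeatedly delete a vertex with fewer than $\kappa N/2$ remaining neighbors. Each deletion destroys fewer than $\kappa N$ ordered pairs, so some vertices survive. The graph therefore has at least $(\kappa N/2)^{m+2}$ walks $(c_0,\dots,c_{m+1})$. Let $\cP$ be the set of the corresponding vectors~\eqref{eq:pattern}. They take their values in $X$.

Let $E$ be a segment, and put $y=\sum_{i\in E}|Y_i|$. Then $y\le b|E|+1$ and $|Z_E|=|E|+1+y$. Prescribing $\pi$ on $Z_E$ imposes $|E|+1$ independent linear conditions on the sequence if $y=0$, and $|E|+2$ if $y\ge1$. In both cases there are at least $|Z_E|-b|E|$ conditions, so at most $N^{m+2+b|E|-|Z_E|}$ sequences satisfy them. Thus $\cP$ is $(b,K)$-balanced as a set of maps to $[N]$, with $K=(2/\kappa)^{m+2}$.

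\emph{Retrieval.} Store the unit vectors and the set $\cG$ of Lemma~\ref{lem:chain}, with $N$ and $\varepsilon/2$ in place of $q$ and $\varepsilon$. As long as the set $U$ of unserved coordinates has size at least $\varepsilon k$, the lemma gives $\varphi:Z\to U$ and $\pi\in\cP$ with $w'_{\varphi(z)}=\pi(z)$ for all $z$. By~\eqref{eq:pattern}, the coordinates in $\varphi(Z)$ are served by $m$ vectors of $\cG$ and two unit vectors. Continuing as in Proposition~\ref{prop:general}, we obtain access ratio at most
\[
\frac{m+2}{m(1+b)}+\varepsilon\le\frac1{1+b}+2\varepsilon.\qedhere
\]
\end{proof}

\section{Lower Bounds}\label{sec:lower}
The bounds in this section hold for arbitrary real storage, which may depend on $\cA$. The counting bound~\eqref{eq:counting} allows an $\ell$-dimensional subspace to contain $q^\ell$ points of $\cA^k$. To improve on it, we first discard the coordinates on which the subspace is dense, and then count points in what remains.

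\subsection{Thin subspaces}
\begin{definition}
For $\tau>1$, a subspace $V\subseteq\bR^J$ is \emph{$\tau$-thin} if $\dim(V\cap\bR^I)\le|I|/\tau$ for every $I\subseteq J$.
\end{definition}

\begin{lemma}\label{lem:thin}
Let $|\cA|=q$. Suppose that $|V\cap\cA^J|\le B^{|J|}$ for every finite set $J$ and every $\tau$-thin subspace $V\subseteq\bR^J$. Then every $\cA$-feasible pair with $\tau\beta<1$ satisfies
\[
\alpha^\beta\ge\frac{(1-\tau\beta)^2\,q}{e^2B}.
\]
\end{lemma}

\begin{proof}
Consider a protocol with parameters $(k,n,\ell)$, and for the moment write $\alpha=n/k$, $\beta=\ell/k$, and $\gamma=1-\tau\beta>0$. Given $\boldw\in\cA^k$, let $V\ni\boldw$ be spanned by at most $\ell$ stored vectors. Choose $I\subseteq[k]$ to maximize $\dim(V\cap\bR^I)-|I|/\tau$. The maximum is nonnegative, as $I=\varnothing$ is allowed.

Let $J=[k]\setminus I$ and $j=|J|$, and let $V'$ be the projection of $V$ to $\bR^J$. For $I'\subseteq J$, maximality gives
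\[
\dim(V'\cap\bR^{I'})=\dim(V\cap\bR^{I\cup I'})-\dim(V\cap\bR^I)\le|I'|/\tau.
\]
So $V'$ is $\tau$-thin. Moreover,
\[
0\le\dim V'\le\ell-(k-j)/\tau\le\beta j,
\]
where the last step uses $1/\tau>\beta$. In particular $j\ge\gamma k$, and $V'$ is spanned by the projections of at most $\beta j$ stored vectors.

We now count the vectors $\boldw$ with a given value of $j$. There are $\binom kj\le(e/\gamma)^j$ choices for $J$, and $q^{k-j}$ choices for the restriction of $\boldw$ to $I$. The number of choices for the stored vectors that span $V'$ is at most
\[
\Bigl(\frac{en}{\beta j}\Bigr)^{\beta j}\le\Bigl(\frac{e\alpha}{\beta\gamma}\Bigr)^{\beta j}\le\Bigl(\frac{e\alpha^\beta}{\gamma}\Bigr)^j,
\]
since $(e/\beta)^\beta\le e$. Finally, there are at most $B^j$ choices for the restriction of $\boldw$ to $J$. Summing over $j$ and dividing by $q^k$, we obtain
\[
1\le\sum_{\gamma k\le j\le k}\Bigl(\frac{e^2\alpha^\beta B}{\gamma^2q}\Bigr)^j.
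\]
If the lemma failed for a feasible pair, the right-hand side would tend to zero along the corresponding sequence of protocols.
\end{proof}

\subsection{A bound in terms of complexity}
\begin{lemma}\label{lem:halasz}
Let $h\ge1$ be an integer, and let $V\subseteq\bR^J$ be $\frac{2h}{2h-1}$-thin. Then $|V\cap\cD^J|\le E_h(\cD)^{|J|/2h}$ for every finite set $\cD\subset\bR$.
\end{lemma}

\begin{proof}
Write $V=\{\boldw:\sum_{i\in J}w_i\boldu_i=0\}$ for suitable real vectors $\boldu_i$. For every $I\subseteq J$,
\[
\operatorname{rank}(\boldu_i)_{i\in I}=|I|-\dim(V\cap\bR^I)\ge|I|/2h.
\]
Hence $J$ splits into sets $J_1,\dots,J_{2h}$, each indexing a linearly independent family.

The vectors $d\boldu_i$, with $d\in\cD$ and $i\in J$, generate a free abelian group of finite rank. Let $\chi$ be a Haar-random character of this group, and put
\[
F_s(\chi)=\sum_{\boldw\in\cD^{J_s}}\chi\Bigl(\sum_{i\in J_s}w_i\boldu_i\Bigr),\qquad s\in[2h].
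\]
Orthogonality of characters and H\"older's inequality give
\[
|V\cap\cD^J|=\mathbb E\prod_{s=1}^{2h}F_s\le\prod_{s=1}^{2h}\bigl(\mathbb E|F_s|^{2h}\bigr)^{1/2h}.
\]
The moment $\mathbb E|F_s|^{2h}$ counts the tuples $\boldw^{(1)},\dots,\boldw^{(2h)}\in\cD^{J_s}$ for which
\[
\sum_{i\in J_s}\bigl(w^{(1)}_i+\dots+w^{(h)}_i-w^{(h+1)}_i-\dots-w^{(2h)}_i\bigr)\boldu_i=0.
\]
By linear independence each coefficient must vanish. The moment is therefore $E_h(\cD)^{|J_s|}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{thm:complexity}
There is an absolute constant $c>0$ such that, for every $\cA$, every $\cA$-feasible pair with $\beta<1$ satisfies
\[
\alpha^\beta\ge c\,(1-\beta)^{5/2}\sqrt{C(\cA)}.
\]
\end{theorem}

\begin{proof}
Let $\cD$ be a maximal dissociated subset of $\cA$. By maximality, each element of $\cA$ is a combination of elements of $\cD$ with coefficients in $\{0,\pm1\}$. Thus
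\[
\cA\subseteq\sum_{d\in\cD}\bigl(\{0,d\}+\{0,-d\}\bigr),
\]
and $C(\cA)\le2|\cD|$. The theorem is trivial if $|\cD|=1$, because $\alpha\ge1$. Otherwise, note that $(\alpha,\beta)$ is also $\cD$-feasible.

Take $h=\lceil1/(1-\beta)\rceil\le2/(1-\beta)$ and $\tau=2h/(2h-1)$. Then $\tau\le2/(1+\beta)$, so $1-\tau\beta\ge(1-\beta)/2$. By Lemma~\ref{lem:halasz} and Rudin's inequality, Lemma~\ref{lem:thin} applies to $\cD$ with $B=\sqrt{K_0h|\cD|}$. It gives
\[
\alpha^\beta\ge\frac{(1-\beta)^2}{4e^2}\sqrt{\frac{|\cD|}{K_0h}}\ge\frac{(1-\beta)^{5/2}}{8e^2\sqrt{K_0}}\sqrt{C(\cA)}.\qedhere
\]
\end{proof}

\subsection{Geometric progressions and generic sets}
For most sets, the exponent $1/2$ in Theorem~\ref{thm:complexity} can be increased once $\beta<1/2$. A \emph{valuation} on $\bR$ is a map $\nu:\bR\setminus\{0\}\to\bR$, extended by $\nu(0)=\infty$, with $\nu(xy)=\nu(x)+\nu(y)$ and $\nu(x+y)\ge\min\{\nu(x),\nu(y)\}$.

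\begin{definition}
A finite set $\cA\subset\bR\setminus\{0\}$ is \emph{separated} if some valuation on $\bR$ is injective on the set of ratios $\{a/a':a,a'\in\cA\}$.
\end{definition}

\begin{example}
Every real-valued valuation on a subfield of $\bR$ extends to such a valuation on $\bR$ (see, e.g., \cite{EP}). By extending a $p$-adic valuation, we see that geometric progressions with a rational ratio other than $0,\pm1$ are separated. This includes sets of powers of two. Algebraically independent sets are also separated: assign rationally independent valuations to their elements. Hence almost all sets of each size are separated.
\end{example}

Call a subspace \emph{monomial} if it is spanned by nonzero vectors with pairwise disjoint supports, which we call its \emph{generators}.

\begin{lemma}\label{lem:tropical}
Let $\cA$ be separated, and let $V\subseteq\bR^d$ be a subspace. Then $V\cap\cA^d$ can be covered by at most $4^d$ monomial subspaces, each of dimension $\dim V$.
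\end{lemma}

\begin{proof}
We may assume $V\ne0$. Let $P$ be a matrix whose rows form a basis of $V$. For each set $T$ of $\dim V$ columns with $\det P_T\neq0$, the vectors $\boldw\in V$ satisfy equations
\[
w_i=\sum_{j\in T}\lambda_{ij}w_j\quad(i\notin T),\qquad\lambda_{ij}=\pm\frac{\det P_{(T\setminus\{j\})\cup\{i\}}}{\det P_T}.
\]
Given $\boldw\in V\cap\cA^d$, choose $T$ to minimize $\nu(\det P_T)-\sum_{j\in T}\nu(w_j)$. Comparing $T$ with $(T\setminus\{j\})\cup\{i\}$ shows that $\nu(\lambda_{ij}w_j)\ge\nu(w_i)$ for all $i\notin T$ and $j\in T$. Together with the valuation inequality for sums, this yields
\[
\nu(w_i)=\min_{j\in T}\bigl(\nu(\lambda_{ij})+\nu(w_j)\bigr),\qquad i\notin T.
\]
Let $\sigma(i)$ be the smallest $j$ attaining the minimum. Then $\nu(w_i/w_{\sigma(i)})=\nu(\lambda_{i\sigma(i)})$. Since $\cA$ is separated, the ratio $w_i/w_{\sigma(i)}$ is determined by $T$ and $\sigma$. So all vectors with the same pair $(T,\sigma)$ lie in one monomial subspace of dimension $|T|$.

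There are at most $2^d$ choices for $T$. For fixed $T$, we claim that $\sigma$ is determined by the numbers $|\sigma^{-1}(j)|$, $j\in T$. Suppose that $\boldw,\boldw'$ give maps $\sigma,\sigma'$ for which these numbers agree. For each $i\notin T$,
\begin{equation}\label{eq:exchange}
\nu(\lambda_{i\sigma(i)})+\nu(w_{\sigma(i)})\le\nu(\lambda_{i\sigma'(i)})+\nu(w_{\sigma'(i)}).
\end{equation}
When we sum over $i$, the terms involving $\boldw$ cancel, leaving $\sum_i\nu(\lambda_{i\sigma(i)})\le\sum_i\nu(\lambda_{i\sigma'(i)})$. The same argument for $\boldw'$ gives the reverse inequality, so~\eqref{eq:exchange} is an equality for every $i$. Hence $\sigma'(i)$ also attains the minimum for $\boldw$, and $\sigma(i)\le\sigma'(i)$. By symmetry, $\sigma=\sigma'$.

The numbers $|\sigma^{-1}(j)|$ are nonnegative and sum to $d-|T|$. There are thus at most $\binom{d-1}{|T|-1}\le2^d$ choices for $\sigma$.
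\end{proof}

\begin{theorem}\label{thm:separated}
Let $t\ge1$ be an integer, and let $0<\beta<1/t$. There is a constant $K=K(t,\beta)$ such that, if $\cA$ is a separated set of size $q$ and $(\alpha,\beta)$ is $\cA$-feasible, then
\[
\alpha^\beta\ge q^{t/(t+1)}\,2^{-K\sqrt{\log q}}.
\]
\end{theorem}

\begin{proof}
Put $\tau=(t+1/\beta)/2$, so that $t<\tau<1/\beta$, and put $\eta=1/\sqrt{\log q}$. Let $V\subseteq\bR^J$ be $\tau$-thin, with $|J|=N\ge1$. We cover $V\cap\cA^J$ by monomial subspaces $W$, starting from $W=\bR^J$. At every stage we discard subspaces that contain no point of $V\cap\cA^J$.

Since $0\notin\cA$, the supports of the generators of a remaining subspace $W$ partition $J$. Keeping one coordinate from each support identifies $W$ with $\bR^{\dim W}$. This identification maps $W\cap\cA^J$ into $\cA^{\dim W}$, and monomial subspaces of $\bR^{\dim W}$ correspond to monomial subspaces of $\bR^J$ contained in $W$. By Lemma~\ref{lem:tropical}, we may therefore replace $W$ by at most $4^N$ monomial subspaces of dimension $\dim(V\cap W)$.

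Make this replacement whenever $\dim(V\cap W)\le\dim W-\eta N$. Each replacement lowers the dimension by at least $\eta N$, so there are at most $1/\eta$ rounds. We end with at most $4^{N/\eta}$ monomial subspaces $W$, each satisfying
\[
\dim(V\cap W)>\dim W-\eta N.
\]

Suppose that such a $W$ has $s$ generators with support of size at most $t$, and let $I$ be the union of these supports. The span of these generators meets $V$ in dimension at least $s-\eta N$. By thinness,
\[
s-\eta N\le\dim(V\cap\bR^I)\le ts/\tau,
\]
so $s\le\eta N\tau/(\tau-t)$. All other generators have support of size at least $t+1$. Hence $\dim W\le s+N/(t+1)$, and $W$ contains at most $q^{\dim W}$ points of $\cA^J$. We conclude that $|V\cap\cA^J|\le B^N$, where
\[
B=4^{1/\eta}\,q^{\frac1{t+1}+\frac{\eta\tau}{\tau-t}}=q^{\frac1{t+1}}\,2^{\left(2+\frac\tau{\tau-t}\right)\sqrt{\log q}}.
\]
The theorem now follows from Lemma~\ref{lem:thin}.
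\end{proof}

\section{The Optimal Constants}\label{sec:main}
We can now state and prove the main result. The first assertion in part (b) is a consequence of the counting bound of~\cite{RRT}, and is included to show that the constant $1$ is optimal.

\begin{theorem}\label{thm:main}
For every $\varepsilon>0$ there is $\alpha_0$ such that the following hold for all $\alpha\ge\alpha_0$.
\begin{enumerate}[label=(\alph*)]
\item There is one systematic storage scheme with redundancy ratio at most $\alpha$ whose access ratio is at most $(\frac32+\varepsilon)\Lambda(\alpha,|\cA|)$ for every coefficient set $\cA$, and at most $(1+\varepsilon)\Lambda(\alpha,|\cA|)$ for every arithmetic progression $\cA$.
\item Every coefficient set satisfies $\beta_\cA(\alpha)\ge(1-\varepsilon)\Lambda(\alpha,|\cA|)$. If $|\cA|=\lceil\alpha^2\rceil$ and $C(\cA)=|\cA|-1$, as is the case for almost all sets of this size, then $\beta_\cA(\alpha)\ge(\frac32-\varepsilon)\Lambda(\alpha,|\cA|)$.
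\end{enumerate}
\end{theorem}

\begin{proof}
(a) Fix $0<\delta\le1/2$, and put $L=\lceil1/\delta\rceil$ and $M=\alpha^{1-\delta}$. Store the following side by side:
\begin{itemize}
\item the scheme of Theorem~\ref{thm:explicit} with parameter $M$;
\item the schemes of Proposition~\ref{prop:general} for $2\le t\le L$ and $2\le r\le L$;
\item the schemes of Proposition~\ref{prop:AP} for all multiples $b$ of $\delta$ in $(0,L]$;
\item for each positive integer $t\le\log M$, all vectors in $\{0,\dots,\lfloor M^{1/t}\rfloor-1\}^t$ on each of $\lceil k/t\rceil$ consecutive blocks of coordinates, the last block possibly truncated.
\end{itemize}
In the two propositions, use the size parameter $\lfloor M^{1/b}\rfloor$, and choose the error so that the access ratio exceeds its target by a factor of at most $1+\delta$. The total redundancy ratio is $O_\delta(M\log M)$, which is at most $\alpha$ for large $\alpha$.

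Let $q=|\cA|$ and $a=\log M/\log q$. Every stored scheme from the two propositions with exponent $b\le a$ is large enough for $q$. Also $\Lambda(\alpha,q)\ge(1-\delta)/(1+a)$. It therefore suffices to show that the access ratio $\beta$ satisfies $(1+a)\beta\le\frac32(1+\delta)$ in general, and $(1+a)\beta\le(1+\delta)^2$ for arithmetic progressions.

For a general set there are four cases.
\begin{itemize}
\item If $a\ge L$, Theorem~\ref{thm:explicit} gives $\beta\le3/(2a)$, and $(1+a)/a\le1+\delta$.
\item If $1\le a<L$, take $t=\lfloor a\rfloor+1\ge2$. Then $\beta\le(1+\delta)/t$, and $1+a<t+1\le\frac32t$.
\item If $L/(2L-1)\le a<1$, take the least $r\ge2$ with $r/(2r-1)\le a$. Then $a<(r-1)/(2r-3)$, and
\[
\frac{(1+a)\beta}{1+\delta}\le\frac{3r-4}{2r-3}\cdot\frac{2r-1}{2r}\le\frac32,
\]
because $6r^2-11r+4\le6r^2-9r$ for $r\ge2$.
\item If $a<L/(2L-1)$, the unit vectors give $\beta\le1$, and $1+a\le\frac32(1+\delta)$.
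\end{itemize}

Now let $\cA$ be an arithmetic progression. If $a<\delta$, use the unit vectors. If $\delta\le a<L$, use the largest multiple $b$ of $\delta$ with $b\le a$. Then $\beta\le(1+\delta)/(1+b)$ and $1+a\le(1+\delta)(1+b)$. If $a\ge L$, use $\1$ and the blocks of length $t=\lfloor a\rfloor$. These suffice since $q^t\le M$, and they give $(1+a)\beta\le(t+2)/t\le1+2\delta$. Taking $\delta$ small proves (a).

(b) Let $(\alpha,\beta)$ be $\cA$-feasible. Since $\Lambda\le1$, for the first assertion we may assume $\beta\le1$. Put $x=1/\beta$. By~\eqref{eq:counting},
\[
x\log q\le\log(\alpha q)+\log(ex).
\]
As $\log q\ge1$, this implies $x\le1+\log(e\alpha x)$, and hence $x\le2\log\alpha+6$. Dividing the displayed inequality by $\log(\alpha q)$ gives
\[
x\Lambda(\alpha,q)\le1+O\Bigl(\frac{\log\log\alpha}{\log\alpha}\Bigr),
\]
uniformly in $q$. This proves the first assertion.

For the second, let $q=\lceil\alpha^2\rceil$, so that $\Lambda(\alpha,q)\to2/3$ as $\alpha\to\infty$. If $(\alpha,1-\delta)$ is $\cA$-feasible and $C(\cA)=q-1$, then Theorem~\ref{thm:complexity} gives
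\[
\alpha^{1-\delta}\ge c\,\delta^{5/2}\sqrt{\alpha^2-1}.
\]
For each fixed $\delta>0$ this fails when $\alpha$ is large. Hence $\beta_\cA(\alpha)\ge1-o(1)=(\frac32-o(1))\Lambda(\alpha,q)$.
\end{proof}

In particular, for every $\cA$, the universal scheme of Theorem~\ref{thm:main} is within a factor $3/2+o(1)$ of the best scheme designed for $\cA$. The constructions and lower bounds also meet in the following cases.

\begin{corollary}\label{cor:limits}
Fix $a\ge0$, let $\alpha_q=q^a(\log q)^2$, and let $\cA_q$ be a set of size $q$ for each $q$. As $q\to\infty$, the optimal access ratio $\beta_{\cA_q}(\alpha_q)$ has the following limits.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|l|c|}
\hline
\textup{Sets $\cA_q$} & \textup{Exponent} & \textup{Limit}\\\hline
\textup{arithmetic progressions} & $a\ge0$ & $1/(1+a)$\\\hline
$C(\cA_q)=q-1$ & $0\le a\le1/2$ & $1$\\\hline
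$C(\cA_q)=q-1$ & $a=r/(2r-1)$, \ $r=1,2,\dots$ & $1/(2a)$\\\hline
\textup{separated sets} & $t-1\le a\le t^2/(t+1)$, \ $t=1,2,\dots$ & $1/t$\\\hline
\end{tabular}
\end{center}
\end{corollary}

\begin{proof}
The upper bounds follow from Propositions~\ref{prop:general} and~\ref{prop:AP}, or from uncoded storage when the limit is $1$. In the first row, the lower bound is Theorem~\ref{thm:main}(b). In the next two rows, a fixed $\beta$ below the stated limit has $\beta<1$ and $a\beta<1/2$, so Theorem~\ref{thm:complexity} rules out $(\alpha_q,\beta)$ for large $q$. In the last row, a fixed $\beta<1/t$ has $a\beta<t/(t+1)$, and Theorem~\ref{thm:separated} applies.
\end{proof}

\begin{example}
At redundancy about $\sqrt q$, the optimal access ratio tends to $2/3$ for $\{1,2,\dots,q\}$ and to $1$ for $\{2,4,\dots,2^q\}$. For the latter set it tends to $1/2$ throughout the range from about $q$ to about $q^{4/3}$. The exponent $2/3$ suggested in Example~\ref{ex:path} is optimal for every set of the highest complexity.
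\end{example}

\section{Discussion}\label{sec:discussion}
Theorem~\ref{thm:main} determines, at high redundancy, the extreme values of the optimal access ratio relative to $\Lambda(\alpha,|\cA|)$, and it attains both bounds with one storage scheme. Coefficient complexity therefore costs at most a factor $3/2+o(1)$ in access. By Theorem~\ref{thm:complexity}, it can nevertheless raise the redundancy needed for a fixed access ratio by a power of $|\cA|$.

We have not determined the whole tradeoff curve. For generic sets, the limit in Corollary~\ref{cor:limits} remains unknown at the exponents not listed there, for example for $4/3<a<2$. For fixed $q\ge3$ and $\alpha\to\infty$, the best access ratio that one storage scheme can guarantee for all sets of size $q$ lies between $(1-o(1))\log q/\log\alpha$ and $(1+o(1))(q-1)H(1/q)/\log\alpha$, and we do not know the correct constant. Our results also do not narrow the remaining gap for two-valued computations between the constructions of~\cite{RRT} and the lower bound of~\cite{LW}.

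Finally, the scheme of Section~\ref{sec:explicit} is explicit and has a simple retrieval rule, whereas those of Section~\ref{sec:large} are random and have large constants. It would be useful to find explicit versions of them with short block length.

\end{document}
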